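\documentclass[12pt]{article}

\title{On the joint behaviour of speed, entropy and return probability of random walks on groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcounter{quest}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[quest]{Question}
\newtheorem{problem}[quest]{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\tow}{{\mathcal T}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\maketitle

\begin{abstract}
We determine which speed, entropy and return probability exponents can occur together for a symmetric, finitely supported random walk on a group, when the entropy exponent is at least $1/2$. For $\delta\ge 1/2$, a walk with $\ev|X_n|=n^{\beta+o(1)}$, $H(X_n)=n^{\delta+o(1)}$ and $\pr(X_{2n}=id)=\exp(-n^{\gamma+o(1)})$ exists if and only if
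$$\frac{\delta}{1+\delta}\le\gamma\le\delta\le\beta\le\frac{1+\delta}{2}.$$
Every such triple is realized up to polylogarithmic factors on an elementary amenable group, which is solvable when $\gamma<\delta$. In particular, a walk with speed exponent $1/2$ can have return probability $\exp(-n^{1/2+o(1)})$. We deduce the complete list of pairs of speed and return exponents for groups of exponential growth.
\end{abstract}

\section{Introduction.}\label{s:intro}

By a random walk $X_n$ on a finitely generated group $G$ we mean one that starts at the identity and has a symmetric step distribution with finite, generating support. Three basic quantities measure how such a walk spreads:
\begin{enumerate}
\item The \textbf{speed} $\ev|X_n|$, where $|\cdot|$ is a word norm.
\item The Shannon \textbf{entropy} $H(X_n)$.
\item The \textbf{return probability}, which we record as $\Phi(n)=-\log\pr(X_{2n}=id)$.
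\end{enumerate}
If these equal $n^{\beta+o(1)}$, $n^{\delta+o(1)}$ and $n^{\gamma+o(1)}$, we call $\beta$, $\delta$ and $\gamma$ the speed, entropy and return exponents of the walk. Amir \cite[Question 6]{Ami} asked for the possible joint values of these exponents and of two geometric ones, the growth and Hilbert compression exponents. We address the part of his question that concerns the walk.

\begin{question}\label{q:main}
Which triples $(\beta,\gamma,\delta)$ are the exponents of a random walk on a group?
\end{question}

Four constraints are known. Three of them are
\begin{equation}\label{e:classical}
\Phi(n)\le H(X_n)\preceq \ev|X_n|\preceq\sqrt{n(H(X_n)+1)},
\end{equation}
where $\preceq$ is inequality up to a constant factor. The first is Jensen's inequality applied to $\pr(X_{2n}=id)=\sum_g\pr(X_n=g)^2$, and for the other two see \cite{Ers,AV}. The fourth is a theorem of Peres and Zheng \cite{PZ}: for $0<\gamma<1/2$,
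\begin{equation}\label{e:PZ}
\Phi(n)\preceq n^\gamma\quad\text{implies}\quad H(X_n)\preceq n^{\gamma/(1-\gamma)}.
\end{equation}

On the side of constructions, the closest earlier results are the following.
\begin{enumerate}
\item Brieussel \cite{Bri} realized the entropy exponents in $[1/2,1]$, and Amir and Vir\'ag \cite{AV} realized the speed exponents in $[3/4,1]$. Amir \cite{Ami} prescribed speed and entropy together above $3/4$, by taking a direct product of two extreme examples.
\item Brieussel and Zheng \cite{BZ} realized all pairs $1/2\le\delta\le\beta\le(1+\delta)/2$. Separately, they realized all return exponents in $[1/3,1]$. In each of their two families of diagonal products, the choice of speed determines the return probability.
\item Peres and Zheng \cite{PZ} showed that \eqref{e:PZ} is sharp, using the bubble groups of \cite{KoV,SCZ}.
\end{enumerate}
These results do not decide whether the three exponents obey further relations. For instance, they leave open whether speed exponent $1/2$ forces $\gamma\le1/3$, the value for the lamplighter group.

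We show that for $\delta\ge1/2$ there is no further relation. Write $u\preceq^* w$ if $u(n)\le C\log^C(n+2)\,w(n)$ for some constant $C$ and all $n\ge1$, and $u\asymp^*w$ if $u\preceq^*w\preceq^*u$.

\begin{theorem}\label{t:main}
Let $1/2\le\delta\le1$. There is a random walk on a group with speed exponent $\beta$, return exponent $\gamma$ and entropy exponent $\delta$ if and only if
\begin{equation}\label{e:region}
\frac{\delta}{1+\delta}\le\gamma\le\delta\le\beta\le\frac{1+\delta}{2}.
\end{equation}
When \eqref{e:region} holds, there is a random walk on an elementary amenable group of exponential growth with
$$\ev|X_n|\asymp^* n^\beta,\qquad H(X_n)\asymp^* n^\delta,\qquad \Phi(n)\asymp^* n^\gamma.$$
If $\gamma<\delta$, the group can be taken solvable.
\end{theorem}

The range $0<\delta<1/2$ is not treated here. No walk with such an entropy exponent is known, and a conjecture of Vir\'ag (see \cite{Ami}) says that $H(X_n)\succeq\sqrt n$ on every group of exponential growth. Under that conjecture, Theorem \ref{t:main} answers Question \ref{q:main} for all groups of exponential growth. For the speed and the return probability alone, no conjecture is needed.

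\begin{corollary}\label{c:pair}
There is a random walk on a group of exponential growth with speed exponent $\beta$ and return exponent $\gamma$ if and only if
$$\frac12\le\beta\le1\qquad\text{and}\qquad\max\Big(\frac13,\,1-\frac1{2\beta}\Big)\le\gamma\le\beta.$$
\end{corollary}

The main new construction is a walk with prescribed return exponent $\gamma$ and the least possible speed exponent, $\max(1/2,\gamma)$. The idea is as follows. One pass around a cycle of length $k$ can move $k$ copies of a lamp group by one step each. The number of passes needed to build a configuration is the \emph{maximum} of the lengths of the lamps. The cost, in $-\log$ probability, of keeping all the lamps in small sets is the \emph{sum} of the $k$ individual costs. So $k$ copies of a slow, diffusive group can together expand small sets, while remaining diffusive. We iterate this on cycles of lengths about $k,k^{1/2},k^{1/4},\ldots$.

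\section{Permutational wreath products, towers and diagonal products.}\label{s:groups}

Unless stated otherwise, $c$ and $C$ denote positive absolute constants, which may change from line to line. A \textbf{lazy step} on $\Z$ equals $0$ with probability $1/2$, and $\pm1$ with probability $1/4$ each. Each infinite group constructed in this section maps onto $\Z$, and its walk projects to a walk $S_n$ with lazy steps. We call the $\Z$-coordinate the \textbf{cursor}.

\subsection{Permutational wreath products over the lamplighter group.}

If $G$ acts on a set $U$, then $\Lambda\wr_U G$ is the semidirect product of $G$ with the group of finitely supported functions $U\to\Lambda$. The values of such a function are called lamps. Fix $o\in U$. A \textbf{switch} is a random element of the copy of $\Lambda$ at $o$; we take it uniform if $\Lambda=\Z_2$, and a lazy step if $\Lambda=\Z$. A step of the \textbf{switch-walk-switch} walk is a product of a switch, a step on $G$ and another switch, all independent. When the $G$-coordinate is $g$, a switch changes the lamp at $go$.

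Let $L=\Z_2\wr\Z$, with elements $(\eta,x)$, and let $Y_n$ be its switch-walk-switch walk. For $\theta\in[0,1]$ choose $Q\subset\{1,2,\ldots\}$ with
$$|Q\cap[1,r]|=\lfloor\theta\log_2 r\rfloor\qquad\text{for all integers } r\ge1.$$
Let $L_\theta$ be the subgroup of those $(\eta,0)$ for which $\eta$ vanishes on $Q$. Put $U_\theta=L/L_\theta$, with base point $o=L_\theta$. The coset of $(\eta,x)$ records exactly $x$ and the restriction of $\eta$ to $x+Q$. We will use the groups $\Lambda\wr_{U_\theta}L$ with $\Lambda=\Z_2$ and $\Lambda=\Z$. The sets $U_\theta$ play the role of the bubble graphs of \cite{KoV,SCZ}.

\subsection{Marked groups and towers.}\label{ss:towers}

In this paper a \textbf{marked group} is a finite group $\Gamma$ generated by two nontrivial elementary abelian $2$-subgroups $A,B$, each with a chosen basis. We require a homomorphism $\Gamma\to A\times B$ that is the identity on $A$ and on $B$. The norm on $\Gamma$ is the word norm for $A\cup B$. The \textbf{rank} is the size of the larger basis.

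Let $\sigma(x)=-x$ and $\tau(x)=2-x$. These reflections generate the infinite dihedral group, which acts simply transitively on the edges of $\Z$. Its quotient $D_k$ by the relation $(\tau\sigma)^{2k}=id$ has order $4k$, and is marked by $\langle\sigma\rangle$ and $\langle\tau\rangle$. The norm of $h\in D_k$ is the distance by which it moves the edge $\{0,1\}$ along the cycle $\Z/4k\Z$.

Consider a product of independent elements, each either trivial or uniform in $\langle\sigma\rangle$ or uniform in $\langle\tau\rangle$. Let $h_i$ be the partial products. Discard the factors of the first kind, and split the rest into maximal runs of the same kind. During a run, one endpoint of the edge $h_i\{0,1\}$ stays fixed; call it the pivot. At the end of the run the other endpoint is a uniform neighbour of the pivot, and it becomes the next pivot. So the pivots form a simple random walk started at $0$ or $1$, with one step for each run. We call it the \textbf{pivot walk}.

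For a marked group $\Gamma$ and odd $k\ge3$, let
$$W_k\Gamma=\Gamma\wr_{\Z/k\Z}D_k,\qquad A'=\langle\sigma\rangle\times A_{(0)},\qquad B'=\langle\tau\rangle\times B_{(1)}.$$
Here $A_{(0)}$ and $B_{(1)}$ are the copies of $A$ and $B$ at the sites $0$ and $1$, which are fixed by $\sigma$ and $\tau$ respectively. The bases of $A'$ and $B'$ are the old bases together with $\sigma$ and $\tau$.

The element $\tau\sigma$ translates by $2$, so it is a $k$-cycle on $\Z/k\Z$. By alternating between setting a lamp and applying $\tau\sigma$, and then undoing the translation, we get
\begin{equation}\label{e:sweep}
|g|\le5k\qquad\text{for } g\in A^k\cup B^k\subset\Gamma^k.
\end{equation}
Hence $A'$ and $B'$ generate $W_k\Gamma$, and an element $g$ with lamps $g(x)$ satisfies
\begin{equation}\label{e:max}
|g|\le10k\max_x|g(x)|+2k.
\end{equation}
To map $W_k\Gamma$ to $A'\times B'$, multiply the images of all the lamps in $A\times B$, and abelianize $D_k$. Thus $W_k\Gamma$ is a marked group.

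We now define the \textbf{tower} $\tow(K,j,l)$, for a real $K\ge1$, an integer $j\ge0$ and $l=2^q$ with $q\ge1$. Let
$$\tow(K,0,l)=\Z_2\wr\Z_2^{\,q},$$
marked by the base group $A=\Z_2^{\,q}$ and the lamp group $B$ at the origin. For $j\ge1$ let
$$\tow(K,j,l)=W_k\,\tow(\sqrt K,j-1,l),$$
where $k$ is the least odd integer with $k\ge\max(3,\sqrt K)$. Note that $\sqrt K\le k\le3\sqrt K$.

\subsection{Diagonal products.}\label{ss:diag}

We combine a sequence of marked groups into one group with three generators. The construction is a variant of the diagonal product of Brieussel and Zheng \cite{BZ}. We allow the lamps to sit on cycles. We also allow unbounded rank, by spreading the generators over distant sites in the manner of \cite{NN}.

Put $k_1=1$. Given $k_s$, choose a marked group $\Gamma_s$ with subgroups $A_s,B_s$. Let $m_s$ be its rank, and put
$$k_{s+1}=8m_s^2k_s.$$
List the two bases as $a_{s,i}$ and $b_{s,i}$, $1\le i\le m_s$, padding the shorter list with the identity. In the \textbf{linear} case let $Z_s=\Z$ for all $s$. In the \textbf{cyclic} case let $Z_s=\Z/k_{s+1}\Z$ for all $s$. The \textbf{diagonal product} is
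$$\Delta=\langle a,b,t\rangle\le\Big(\prod_s\Gamma_s^{Z_s}\Big)\rtimes\Z,$$
where $t$ generates $\Z$ and acts by translation. In coordinate $s$, the element $a$ has the lamp $a_{s,i}$ at the site $ik_s$, and $b$ has the lamp $b_{s,i}$ at the site $4m_sik_s$, for $1\le i\le m_s$. All their other lamps are trivial.

Write $a^x=t^xat^{-x}$ and $b^x=t^xbt^{-x}$. The $a^x$ are commuting involutions, and so are the $b^x$. In coordinate $s$ the supports of $a$ and $b$ are at distance at least $k_s$, so
\begin{equation}\label{e:commute}
a^x\text{ and }b^y\text{ commute in coordinate $s$ whenever }|x-y|<k_s.
\end{equation}
In particular $a$ and $b$ commute. On $\Delta$ we use the switch-walk-switch walk whose switches are uniform in $\{id,a,b,ab\}$ and whose cursor makes lazy steps.

\section{Bounds on $\ev|X_n|$, $H(X_n)$ and $\Phi(n)$.}\label{s:bounds}

\subsection{Two facts about the cursor.}

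\begin{lemma}\label{l:cross}
Let $N,k,\lambda\ge1$, and consider a simple or lazy walk on $\Z$. With probability at least $1-e^{-\lambda}$, the time interval $[0,N]$ contains at most $C(N/k^2+\lambda)$ non-overlapping subintervals over each of which the walk moves by at least $k$.
\end{lemma}

\begin{proof}
Mark time $0$, and then each successive time at which the walk is at distance $\lceil k/2\rceil$ from its position at the last mark. A subinterval $(t,t']$ as in the statement contains a mark. The gaps between marks are i.i.d. By Kolmogorov's inequality, each exceeds $k^2/8$ with probability at least $1/2$. By Hoeffding's inequality, at least a quarter of the first $J$ gaps do so, with probability at least $1-e^{-J/8}$. Take $J=\lceil32N/k^2+8\lambda\rceil$.
\end{proof}

\begin{lemma}\label{l:count}
Let $d\ge1$. Suppose that for all $1\le r\le n$ there is a set $F_{n,r}$ that contains $X_n$ whenever $\max_{i\le n}|S_i|\le r$, and that $\log|F_{n,r}|\preceq^*r^d$ uniformly in $r$. Then
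$$H(X_n)\preceq^*n^{d/2}\qquad\text{and}\qquad\Phi(n)\preceq^*n^{d/(d+2)}.$$
\end{lemma}

\begin{proof}
For $r=\min(n,\sqrt n\log(n+2))$, the cursor leaves $[-r,r]$ by time $n$ with probability at most $C/n$. Since $X_n$ takes $e^{O(n)}$ values, $H(X_n)\le\log|F_{n,r}|+O(1)$.

For any $r\ge1$, the cursor stays in $[-r,r]$ up to time $n$ with probability at least $ce^{-Cn/r^2}$. By Cauchy--Schwarz,
$$\pr(X_{2n}=id)\ge\pr(X_n\in F_{n,r})^2/|F_{n,r}|.$$
Take $r=n^{1/(d+2)}$.
\end{proof}

\subsection{Expansion of small sets.}

For a finitely supported real function $f$ on a group, let $f^g(x)=f(xg)$, and let $\|\cdot\|$ be the $\ell^2$ norm. We will often use $\|f^{gh}-f\|\le\|f^g-f\|+\|f^h-f\|$. For a finitely supported symmetric probability measure $\mu$, the operator $Pf=\sum_g\mu(g)f^g$ has the Dirichlet form
$$\mathcal E(f)=\langle(1-P)f,f\rangle=\tfrac12\sum_g\mu(g)\|f^g-f\|^2.$$
We call $\mu$ \textbf{positive} if $P$ is positive semidefinite. A lazy step is positive, and hence so are all our switch-walk-switch steps. The next lemma is the standard link between Faber--Krahn inequalities and return probabilities \cite{Cou,CG}.

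\begin{lemma}\label{l:nash}
Let $\mu$ be positive, and let $N\ge1$ be an integer.
\begin{enumerate}
\item If $\mathcal E(f)\ge\eps\|f\|^2$ whenever $|\supp f|\le e^M$, then
$$\mu^{*2N}(id)\le\max(4e^{-M},e^{-\eps N/2}).$$
\item If $\|f\|=1$, then $\langle Pf,f\rangle^N\le|\supp f|\,\mu^{*N}(id)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u_i=\mu^{*i}$. The sequence $\|u_i\|^2=\mu^{*2i}(id)$ is non-increasing. Suppose that $\|u_i\|^2\ge4e^{-M}$, and put $f=(u_i-e^{-M})_+$. Then $|\supp f|\le e^M$ and $\|f\|^2\ge\|u_i\|^2-2e^{-M}\ge\|u_i\|^2/2$. As $P^2\le P$,
$$\|u_i\|^2-\|u_{i+1}\|^2\ge\mathcal E(u_i)\ge\mathcal E(f)\ge\eps\|u_i\|^2/2.$$
Iterating gives the claim.

(2) Jensen's inequality for the spectral measure gives $\langle Pf,f\rangle^N\le\langle P^Nf,f\rangle$. By positivity $\mu^{*N}$ is largest at the identity, so the right side is at most $\|f\|_1^2\,\mu^{*N}(id)$. Finally $\|f\|_1^2\le|\supp f|$.
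\end{proof}

As an example, suppose that a group contains a copy of $\Z_2^{\,l}$ with basis $g_1,\ldots,g_l$. The measure $\mu=\frac12\delta_{id}+\frac1{2l}\sum_i\delta_{g_i}$ is positive, and
$$\mu^{*l}(id)=2^{-l}\sum_{i=0}^l\binom li\Big(1-\frac il\Big)^l\le\Big(\frac{1+e^{-1}}2\Big)^l\le e^{-l/3}.$$
So clause (2) gives
\begin{equation}\label{e:cube}
\max_i\|f^{g_i}-f\|^2\ge c\|f\|^2\qquad\text{whenever }|\supp f|\le e^{l/6}.
\end{equation}

For $M>0$ and $0<\eps\le1$, call a marked group \textbf{$(M,\eps)$-expanding} if
$$\max_{g\in A\cup B}\|f^g-f\|^2\ge\eps\|f\|^2\qquad\text{whenever }|\supp f|\le e^M.$$
The next lemma says that running $k$ copies in parallel multiplies both parameters by about $k$, until the second reaches a constant.

\begin{lemma}\label{l:parallel}
Let $\Gamma$ be $(M,\eps)$-expanding. Let $\tilde A,\tilde B$ be finite subgroups of a group $G$, and suppose that some homomorphism $\langle\tilde A,\tilde B\rangle\to\Gamma^k$ maps $\tilde A$ onto $A^k$ and $\tilde B$ onto $B^k$. Then every $f$ on $G$ with $|\supp f|\le e^{kM/10}$ satisfies
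$$\max_{g\in\tilde A\cup\tilde B}\|f^g-f\|^2\ge c\min(1,k\eps)\|f\|^2.$$
\end{lemma}

\begin{proof}
Let $u_A,u_B$ be the uniform measures on $A,B$. Their operators $\Pi_A,\Pi_B$ are orthogonal projections. So $\mu=u_A*u_B*u_A$ is positive, and its Dirichlet form is $\mathcal E(f)=x^2+y^2$, where
$$x=\|f-\Pi_Af\|,\qquad y=\|\Pi_Af-\Pi_B\Pi_Af\|.$$
Put $z=\max_{g\in A\cup B}\|f^g-f\|$. Then $x\le z$ and $y\le x+\|f-\Pi_Bf\|\le2z$. Conversely, $f$ is within $x+y$ of an $A$-invariant function and of a $B$-invariant function, so $z\le2(x+y)$. Thus
\begin{equation}\label{e:compare}
z^2/8\le\mathcal E(f)\le5z^2.
\end{equation}
The same holds on $G$ for the measure $\tilde\mu=u_{\tilde A}*u_{\tilde B}*u_{\tilde A}$, whose operator we call $\tilde P$.

Let $M'=\max(M,3)$ and $N=\lceil4M'/\eps\rceil\le5M'/\eps$. We claim that $\mu^{*2N}(id)\le e^{-M'/5}$. If $M\ge3$, this follows from \eqref{e:compare} and Lemma \ref{l:nash}(1). If $M<3$, it follows from $\mu^{*2N}(id)\le1/|A|\le1/2$.

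The image of $\tilde\mu$ in $\Gamma^k$ is the product measure $\mu^{\otimes k}$. Therefore
$$\tilde\mu^{*2N}(id)\le\mu^{*2N}(id)^k\le e^{-kM'/5}.$$
If $\|f\|=1$ and $|\supp f|\le e^{kM/10}$, Lemma \ref{l:nash}(2) gives
$$\langle\tilde Pf,f\rangle\le e^{-kM'/(20N)}\le e^{-k\eps/100}.$$
The upper bound in \eqref{e:compare}, applied on $G$, completes the proof.
\end{proof}

\subsection{Bounds for towers.}

A \textbf{random letter} of a marked group is a uniform element of the subgroup spanned by a fixed, possibly empty, subset of one of the two bases. A \textbf{random word} is a product of a fixed number of independent random letters, whose laws may differ. A product of consecutive letters from the same side, $A$ or $B$, is again a random letter.

\begin{proposition}\label{p:tower}
There is an absolute constant $C_0$ such that the following holds for $\Gamma=\tow(K,j,l)$ and $V=K^{1-2^{-j}}$.
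\begin{enumerate}
\item $\Gamma$ has rank $j+\log_2l$ and derived length at most $2j+2$, and $\log|\Gamma|\le C_0^{j+1}Vl$.
\item $\Gamma$ is $(C_0^{-j-1}Vl,\;C_0^{-j-1}/K)$-expanding.
\item Let $N,\lambda\ge1$, and let $g$ be a random word with at most $N$ letters. With probability at least $1-C_0^{j+1}Ve^{-\lambda}$,
$$|g|\le C_0^{j+1}\lambda^2\Big(\sqrt N+\min(N/V,\,Vl)\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. The constants $c,C$ below do not depend on $C_0$, which is chosen large at the end.

For $j=0$ we have $V=1$, and $\Gamma$ is metabelian of order $l2^l$. Each of the $l$ lamp flips has norm at most $3$, so (2) follows from \eqref{e:cube}. Clause (3) holds because $|g|\le\min(N,2l+1)$.

Now let $\Gamma=W_k\Gamma'$ with $\Gamma'=\tow(\sqrt K,j-1,l)$. The parameter corresponding to $V$ for $\Gamma'$ is $V'=V/\sqrt K$, so $V\le kV'\le3V$. Clause (1) follows from the definition of $W_k$ and from $\log|\Gamma|=k\log|\Gamma'|+\log(4k)$.

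For (2), apply Lemma \ref{l:parallel} to $(\Gamma')^k\le\Gamma$, with $M=C_0^{-j}V'l$ and $\eps=C_0^{-j}/\sqrt K$. Note that $k\eps\ge C_0^{-j}$. By \eqref{e:sweep}, if $\log|\supp f|\le C_0^{-j}Vl/10$, then some generator $g$ of $\Gamma$ satisfies
$$\|f^g-f\|^2\ge\frac{cC_0^{-j}}{(5k)^2}\|f\|^2\ge\frac{cC_0^{-j}}{225K}\|f\|^2.$$

For (3), split each letter into its dihedral part and its lamp part. These are independent. Lift the dihedral parts to the infinite dihedral group, and let $h_i$ be their partial products. If the $i$-th letter is on the side of $\sigma$, its lamp part acts at the even integer $h_{i-1}(0)$, taken mod $k$. Otherwise it acts at the odd integer $h_{i-1}(1)$, taken mod $k$. This integer is within distance $1$ of the pivot.

An even and an odd integer that are congruent mod $k$ differ by at least $k$. So between two letters from different sides that act on the same lamp, the pivot walk moves by at least $k-2\ge k/3$. By the maximal Hoeffding inequality and Lemma \ref{l:cross}, with probability at least $1-3e^{-\lambda}$ the dihedral parts have the following two properties.
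\begin{enumerate}
\item[(a)] All the edges $h_i\{0,1\}$ lie in $[-\rho,\rho]$, where $\rho=4\sqrt{\lambda N}$.
\item[(b)] Conditionally on the dihedral parts, each lamp of $g$ is a random word in $\Gamma'$ with at most $C(N/k^2+\lambda)$ letters.
\end{enumerate}
Condition on such dihedral parts. There are three cases.

Suppose that $k>2\rho$. The integers in $[-\rho,\rho]$ are distinct mod $k$, so each lamp receives letters from one side only. We can build $g$ by moving the edge once across $[-\rho,\rho]$, setting each lamp with one generator, and then moving the edge to its final position. Hence $|g|\le C\rho$.

Suppose that $k\le2\rho$ and $N\le\lambda k^2$. By (b), each lamp has norm at most $C\lambda$. So \eqref{e:max} gives $|g|\le Ck\lambda\le C\lambda^{3/2}\sqrt N$.

Suppose finally that $N>\lambda k^2$. By (b), each lamp is a random word with at most $N'=CN/K$ letters, and $N'\ge1$. Apply the induction hypothesis to each of the $k$ lamps. Outside an event of probability at most $kC_0^jV'e^{-\lambda}\le3C_0^jVe^{-\lambda}$, \eqref{e:max} gives
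\begin{align*}
|g|&\le12k\,C_0^j\lambda^2\Big(\sqrt{N'}+\min(N'/V',\,V'l)\Big)\\
&\le C\,C_0^j\lambda^2\Big(\sqrt N+\min(N/V,\,Vl)\Big).
\end{align*}
A large enough $C_0$ closes the induction in all three clauses.
\end{proof}

\subsection{Bounds for diagonal products.}

We first show that the commutators of $\Gamma_s$ can be applied at $k_s$ sites in parallel, without changing any other lamp.

\begin{lemma}\label{l:write}
Let $\Delta$ be a linear or cyclic diagonal product, let $s\ge1$, and let $I=\{0,\ldots,k_s-1\}$. There are homomorphisms $\ba\mapsto\tilde\ba$ and $\bb\mapsto\tilde\bb$, from $A_s^I$ and $B_s^I$ to $\Delta$, with the following properties.
\begin{enumerate}
\item The elements $\tilde\ba$ and $\tilde\bb$ have cursor $0$ and norm at most $Cm_s^2k_s$.
\item In coordinate $s$, their restrictions to $I$ are $\ba$ and $\bb$.
\item The commutator $[\tilde\ba,\tilde\bb]$ equals $[\ba,\bb]$ on $I$ in coordinate $s$. All its other lamps, in all coordinates, are trivial.
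\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_s$ and $m=m_s$. Let $\ba_i(z),\bb_i(z)\in\{0,1\}$ be the coordinates of $\ba(z),\bb(z)$ in the bases, with value $0$ at padded indices. Define
$$\tilde\ba=\prod_{z\in I}\prod_{i=1}^m\big(a^{z-ik}\,a^{z-ik+2mk}\big)^{\ba_i(z)},\qquad
\tilde\bb=\prod_{z\in I}\prod_{i=1}^m\big(b^{z-4mik}\big)^{\bb_i(z)}.$$
These maps are homomorphisms. Each of the two elements can be produced in one pass of the cursor over $[-4m^2k,2mk]$, which gives (1).

In coordinate $s$, the element $\tilde\ba$ is supported on the intervals $I+uk$ with $-m<u<3m$. The element $\tilde\bb$ is supported on those with $|u|<4m^2$ and $4m\mid u$. The only common interval is $I$. This remains true in the cyclic case, where $u$ is read mod $8m^2$. The contributions with $u=0$ are exactly $\ba$ and $\bb$. This proves (2), and it proves (3) in coordinate $s$.

For the other coordinates, note that every factor $a^x$ of $\tilde\ba$ and every factor $b^y$ of $\tilde\bb$ satisfy
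$$2k<x-y<6m^2k<k_{s+1}.$$
By \eqref{e:commute}, they commute in each coordinate $s'>s$. Now let $s'<s$. In the linear case, their supports in coordinate $s'$ can meet only if $x-y<k_{s'+1}\le k$, so again they commute. In the cyclic case, the period $k_{s'+1}$ divides $2mk$, so $\tilde\ba$ itself is trivial in coordinate $s'$.
\end{proof}

The next estimate adapts the description of the word metric in \cite{BZ}.

\begin{proposition}\label{p:diag}
For $r\ge1$, let $F_r\subset\Delta$ be the set of elements given by words in $a,b,t^{\pm1}$ whose cursor stays in $[-r,r]$. Put $R_s=r$ in the linear case and $R_s=k_s$ in the cyclic case. Then
\begin{equation}\label{e:size}
\log|F_r|\le Cr+C\sum_{s:\,k_s\le2r}m_s^2R_s\log|\Gamma_s|.
\end{equation}
Moreover, every $g\in F_r$, with lamps $g_s(z)$, satisfies
\begin{equation}\label{e:norm}
|g|\le Cr+C\sum_{s:\,k_s\le2r}m_s^4R_s\Big(1+\max_z|g_s(z)|\Big).
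\end{equation}
\end{proposition}

\begin{proof}
Write $g$ as a product of elements $a^x,b^y$ with $|x|,|y|\le r$, followed by $t^p$ with $|p|\le r$. Let $\bar a$ be the product of the factors $a^x$ and $\bar b$ the product of the factors $b^y$. Define $u$ by $g=u\,\bar a\bar b\,t^p$. The element $\bar a\bar b\,t^p$ has norm at most $Cr$, and so takes at most $e^{Cr}$ values.

By \eqref{e:commute}, $u$ is trivial in every coordinate with $k_s>2r$. In any other coordinate $s$, it is supported on $[-r,r+4m_s^2k_s]$ in the linear case, and on a cycle of length $8m_s^2k_s$ in the cyclic case. In both cases the support is covered by at most $Cm_s^2R_s/k_s$ consecutive intervals of length $k_s$, one of which contains $0$. This proves \eqref{e:size}.

Each lamp $u_s(z)$ has trivial image in $A_s\times B_s$, and is a word $x_1\cdots x_\ell$ in $A_s\cup B_s$ with $\ell\le|g_s(z)|+2$. Let $(v_i,w_i)\in A_s\times B_s$ be the image of $x_1\cdots x_i$. Then
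$$u_s(z)=\prod_{i=1}^\ell v_{i-1}w_{i-1}\,x_i\,(v_iw_i)^{-1}.$$
The $i$-th factor is trivial if $x_i\in B_s$, and equals $[v_{i-1},w_i][v_i,w_i]^{-1}$ if $x_i\in A_s$.

Hence the restriction of $u_s$ to one of our intervals is a product of at most $2\max_z|g_s(z)|+4$ elements of the form $[\ba,\bb]^{\pm1}$. By Lemma \ref{l:write}, a cursor standing at the left end of the interval can apply each of them in $Cm_s^2k_s$ steps, changing no other lamp. Visiting the intervals in order and summing over $s$ gives \eqref{e:norm}.
\end{proof}

By \eqref{e:size}, the kernel of the cursor map is locally finite. So $\Delta$ is elementary amenable. It is solvable if the groups $\Gamma_s$ have bounded derived length.

\section{The extreme cases of the relations.}\label{s:extremes}

For each of the three quantities, we now give a walk for which that quantity is prescribed and the other two are small. From here on, constants may depend on the exponents.

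\begin{theorem}\label{t:extremes}
\begin{enumerate}
\item For every $\delta\in[1/2,1]$ there is a walk on a solvable group of exponential growth with
$$H(X_n)\asymp^*\ev|X_n|\asymp^*n^\delta,\qquad\Phi(n)\preceq^*n^{\delta/(1+\delta)}.$$
\item Let $\beta\in[1/2,1]$ and $\delta_0=\max(1/2,2\beta-1)$. There is a walk on a solvable group with
$$\ev|X_n|\asymp^*n^\beta,\qquad H(X_n)\preceq^*n^{\delta_0},\qquad\Phi(n)\preceq^*n^{\delta_0/(1+\delta_0)}.$$
\item Let $\delta\in[1/2,1]$ and $\gamma\in[1/3,\delta]$. There is a walk on an elementary amenable group, solvable if $\gamma<\delta$, with
$$\Phi(n)\asymp^*n^\gamma,\qquad H(X_n)\preceq\ev|X_n|\preceq^*n^\delta.$$
\end{enumerate}
\end{theorem}

Since $|X_n|\le Cn$, we may ignore events of probability $O(1/n)$ when bounding the speed from above. In particular we may then assume that the cursor stays in $[-r_n,r_n]$, where $r_n=\lceil\sqrt n\log(n+2)\rceil$.

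\begin{proof}[Proof of clause (1), and of clause (2) for $\beta\ge3/4$]
Consider the walk on $\Lambda\wr_{U_\theta}L$, with $\Lambda=\Z_2$ or $\Lambda=\Z$. This group is solvable and has exponential growth.

\emph{Upper bounds.} Let $\Sigma_r\subset U_\theta$ be the set of cosets of those $(\eta,x)$ for which $x$ and $\supp\eta$ lie in $[-r,r]$. It contains at most $(2r)^\theta$ points for each $x$. If the cursor stays in $[-r,r]$, all nontrivial $\Lambda$-lamps of $X_n$ lie in $\Sigma_r$, and each takes at most $4n+1$ values. So Lemma \ref{l:count} applies with $d=1+\theta$, and gives
\begin{equation}\label{e:upper}
H(X_n)\preceq^*n^{(1+\theta)/2},\qquad\Phi(n)\preceq^*n^{(1+\theta)/(3+\theta)}.
\end{equation}

Suppose that $\Lambda=\Z_2$. Fix a point of $\Sigma_r$ with cursor $x$. For a uniform configuration $\eta$ on $[-r,r]$, this point is the coset of $(\eta,x)$ with probability at least $(2r)^{-\theta}$. By a union bound, some family of at most $Cr^\theta\log(r+2)$ configurations represents every point of $\Sigma_r$ in this way. For each configuration in the family we write it, pass over $[-r,r]$ setting the $\Lambda$-lamps that we meet, and erase it. This takes $Cr$ steps per configuration. Taking $r=r_n$ gives
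\begin{equation}\label{e:cover}
\ev|X_n|\preceq^*n^{(1+\theta)/2}\qquad\text{for }\Lambda=\Z_2.
\end{equation}

\emph{Lower bounds.} As in \cite{AV}, these come from counting visits to the points of $U_\theta$. Let $t\ge1$ and $J=\max_{i\le t}S_i$. Given the path of the cursor, the lamps of $Y_t$ on $Q\cap[1,J]$ are independent and uniform. So they all vanish with probability at most $4(J+1)^{-\theta}$. By the reflection principle and the local limit theorem,
$$\pr(S_t=0,\,J=i)=\pr(S_t=2i)-\pr(S_t=2i+2)\le C/t,$$
and $\pr(S_t=0)\le Ct^{-1/2}$. Splitting according to whether $J\le\sqrt t$, we get
$$\pr(Y_t\in L_\theta)\le\frac Ct\sum_{0\le i\le\sqrt t}(i+1)^{-\theta}+Ct^{-(1+\theta)/2}\le Ct^{-(1+\theta)/2}\log(t+2).$$

For $u\in U_\theta$, let $\ell_u$ be the number of times $0\le i\le n$ with $Y_io=u$. Then $\sum_u\ell_u=n+1$, and
$$\ev\sum_u\ell_u^2\le2(n+1)\sum_{t=0}^n\pr(Y_t\in L_\theta)\preceq^*n^{(3-\theta)/2}.$$
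H\"older's inequality gives
$$\#\{u:\ell_u>0\}\ge\frac{n^2}{\sum_u\ell_u^2},\qquad\sum_u\sqrt{\ell_u}\ge\frac{n^{3/2}}{(\sum_u\ell_u^2)^{1/2}}.$$
Given $Y_0,\ldots,Y_n$, the $\Lambda$-lamps are independent, and the lamp at $u$ is a sum of at least $\ell_u$ independent switches. By Jensen's inequality,
\begin{align}
H(X_n)&\ge c\,\ev\,\#\{u:\ell_u>0\}\succeq^*n^{(1+\theta)/2}&&\text{for }\Lambda=\Z_2,\label{e:lowH}\\
\ev|X_n|&\ge c\,\ev\sum_u\sqrt{\ell_u}\succeq^*n^{(3+\theta)/4}&&\text{for }\Lambda=\Z.\label{e:lowS}
\end{align}

For clause (1), take $\Lambda=\Z_2$ and $\theta=2\delta-1$, and combine \eqref{e:upper}, \eqref{e:cover}, \eqref{e:lowH} and \eqref{e:classical}. For clause (2) with $\beta\ge3/4$, take $\Lambda=\Z$ and $\theta=4\beta-3$, and combine \eqref{e:upper}, \eqref{e:lowS} and \eqref{e:classical}.
\end{proof}

\begin{proof}[Proof of clause (2) for $\beta<3/4$]
These examples are the dihedral diagonal products of \cite{BZ}. We include the estimates for completeness. Choose $\theta\ge0$ with $\beta-\frac12=\frac{\theta}{2+4\theta}$. Let $\Delta$ be the linear diagonal product of the groups $\Gamma_s=D_{l_s}$, where $l_s=\lceil k_s^\theta\rceil$. Here $m_s=1$ and $k_s=8^{s-1}$, and $\Delta$ is solvable. By \eqref{e:size}, Lemma \ref{l:count} applies with $d=1$. This gives the required bounds on $H(X_n)$ and $\Phi(n)$.

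The lamp $z$ in coordinate $s$ is changed by $a$ when the cursor is at $z-k_s$, and by $b$ when it is at $z-4k_s$. Suppose that the cursor makes $J\ge1$ crossings between these two points. Given the path of the cursor, the lamp is then described by a pivot walk with $J+1$ steps. With no crossing, the lamp has norm at most $1$. By symmetry, the total duration of $J$ successive crossings has the law of the hitting time of $3k_sJ$ by the cursor.

It follows from the maximal Hoeffding inequality and a union bound that, outside an event of probability $O(1/n)$, every lamp in a coordinate with $k_s\le2r_n$ has $J\preceq^*\sqrt n/k_s$ and norm
$$\preceq^*1+\min\big(l_s,(\sqrt n/k_s)^{1/2}\big)\preceq n^{\theta/(2+4\theta)}.$$
By \eqref{e:norm}, $\ev|X_n|\preceq^*n^\beta$.

For the lower bound, note that any word representing $g\in\Delta$ crosses $[z-4k_s,z-k_s]$ at least $|g_s(z)|-1$ times. Each crossing uses at least $3k_s$ steps inside this interval, and each edge of $\Z$ lies in $3k_s$ such intervals. Therefore
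$$|g|\ge\sum_z(|g_s(z)|-1)_+\qquad\text{for every }s.$$
If $\theta=0$, the bound $|X_n|\ge|S_n|$ suffices. Otherwise let $n$ be large, and take the largest $s$ with $k_sl_s^2\le\sqrt n$. Then $l_s\ge cn^{\theta/(2+4\theta)}$.

Let $|z|\le\sqrt n$. With probability at least $c$, the cursor reaches $z-k_s$ by time $n/2$ and then makes $l_s^2$ crossings by time $n$. After at least $l_s^2$ steps, a simple random walk on $\Z/4l_s\Z$ is at any given point with probability at most $C/l_s$. So the lamp at $z$ has norm at least $cl_s+1$ with probability at least $c$. Summing over $z$ gives $\ev|X_n|\ge c\sqrt n\,l_s\ge cn^\beta$.
\end{proof}

\begin{proof}[Proof of clause (3)]
If $\gamma=1$, take the solvable group $\Z_2\wr L$. It contains $n$ distinct lamp flips of norm at most $C\log(n+2)$. So \eqref{e:cube} and Lemma \ref{l:nash}(1) give $\Phi(n)\succeq^*n$, and the upper bounds are trivial.

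Assume now that $\gamma<1$, and put
$$d=\frac{2\gamma}{1-\gamma}\ge1,\qquad\kappa=\max\Big(0,\;\frac{d(1-\delta)}{\delta}-1\Big).$$
Since $\delta\ge1/2$, we have $\kappa\le d-1$. Since $\gamma\le\delta$, we have $\kappa\le1$, with strict inequality if $\gamma<\delta$. Moreover,
\begin{equation}\label{e:exponents}
\frac d{d+2}=\gamma,\qquad\frac d{d+1+\kappa}\le\delta.
\end{equation}

\emph{The group.} Let $\Delta$ be the cyclic diagonal product of the towers $\Gamma_s=\tow(K_s,j_s,l_s)$, chosen as follows once $k_s$ is known.
\begin{itemize}
\item Let $l_s$ be the least power of $2$ with $l_s\ge\max(2,k_s^{d-1-\kappa})$.
\item If $\kappa<1$, fix $j\ge1$ with $1-2^{-j}\ge\kappa$. Put $j_s=j$ and $K_s=k_s^{\kappa/(1-2^{-j})}$.
\item If $\kappa=1$, put $j_s=\lceil\log_2\log_2(k_s+2)\rceil$ and $K_s=k_s$.
\end{itemize}
The group $\Delta$ is elementary amenable, and it is solvable when $\kappa<1$. In both cases, with $V_s=K_s^{1-2^{-j_s}}$,
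\begin{equation}\label{e:params}
K_s\le k_s,\qquad\tfrac12k_s^\kappa\le V_s\le k_s^\kappa,\qquad\tfrac12k_s^d\le k_sV_sl_s\le2k_s^d.
\end{equation}
The quantities $C_0^{j_s+1}$, $m_s$ and $k_{s+1}/k_s$ are all at most $C\log^C(k_s+2)$. Below we only use coordinates with $k_s\le Cn$, and there are $O(\log(n+2))$ of them. So these quantities, and the summation over $s$, contribute only polylogarithmic factors.

\emph{Upper bound on $\Phi$.} By \eqref{e:size}, Proposition \ref{p:tower}(1) and \eqref{e:params}, we have $\log|F_r|\preceq^*r^d$ for $1\le r\le n$. Lemma \ref{l:count} and \eqref{e:exponents} give $\Phi(n)\preceq^*n^\gamma$.

\emph{Lower bound on $\Phi$.} Take the largest $s$ with $k_s\le n^{1/(d+2)}$, so that $k_s\asymp^*n^{1/(d+2)}$. Let $\tilde A,\tilde B\le\Delta$ be the images of the two homomorphisms of Lemma \ref{l:write}. Restriction to the sites $I$ in coordinate $s$ is a homomorphism $\langle\tilde A,\tilde B\rangle\to\Gamma_s^I$, and it maps $\tilde A$ onto $A_s^I$ and $\tilde B$ onto $B_s^I$.

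Apply Lemma \ref{l:parallel} and Proposition \ref{p:tower}(2), recalling that $k_s/K_s\ge1$. We find that
$$\max_{g\in\tilde A\cup\tilde B}\|f^g-f\|^2\ge cC_0^{-j_s-1}\|f\|^2$$
whenever $\log|\supp f|\le M:=C_0^{-j_s-1}k_s^d/20$. The elements of $\tilde A\cup\tilde B$ have norm at most $Cm_s^2k_s$. Hence the Dirichlet form of the walk on $\Delta$ satisfies $\mathcal E(f)\ge\eps\|f\|^2$ for these $f$, where
$$\eps=cC_0^{-j_s-1}m_s^{-4}k_s^{-2}.$$
Both $M$ and $\eps n$ are $\succeq^*n^{d/(d+2)}=n^\gamma$. So Lemma \ref{l:nash}(1) gives $\Phi(n)\succeq^*n^\gamma$.

\emph{Upper bound on the speed.} Let $\lambda$ be a large multiple of $\log(n+2)$, and consider a lamp in a coordinate $s$ with $k_s\le2r_n$. Given the path of the cursor, each switch multiplies this lamp by an independent uniform element of some $\langle a_{s,i}\rangle$, of some $\langle b_{s,i}\rangle$, or of the trivial group. Between a factor from $A_s$ and a factor from $B_s$, the cursor moves by at least $k_s$.

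By Lemma \ref{l:cross}, we may therefore assume that, given the path of the cursor, each such lamp is a random word with at most
$$N_s=C(n/k_s^2+\lambda)$$
letters. The number of these lamps and the numbers $C_0^{j_s+1}V_s$ are polynomially bounded in $n$. So, outside an event of probability $O(1/n)$, the bound of Proposition \ref{p:tower}(3) holds for all of them. By \eqref{e:norm} and \eqref{e:params},
\begin{align*}
\ev|X_n|&\preceq^*\sqrt n+\max_{s:\,k_s\le2r_n}k_s\Big(\sqrt{N_s}+\min(N_s/V_s,\,V_sl_s)\Big)\\
&\preceq^*\sqrt n+\max_{k\ge1}\min\big(nk^{-1-\kappa},\,k^d\big)\\
&\le\sqrt n+n^{d/(d+1+\kappa)}.
\end{align*}
By \eqref{e:exponents} this is at most $2n^\delta$. The bound on the entropy follows from \eqref{e:classical}.
\end{proof}

\section{Proof of Theorem \ref{t:main}.}\label{s:proof}

\begin{proof}
The inequalities $\gamma\le\delta\le\beta\le(1+\delta)/2$ are necessary by \eqref{e:classical}. The inequality $\delta/(1+\delta)\le\gamma$ is automatic if $\gamma\ge1/2$. If $\gamma<1/2$, it follows by applying \eqref{e:PZ} with exponents decreasing to $\gamma$.

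Conversely, assume \eqref{e:region}. Then $\beta\in[1/2,1]$ and $\gamma\in[1/3,\delta]$, so all three clauses of Theorem \ref{t:extremes} apply. Following \cite{Ami}, take the direct product of the three groups, and run the three walks independently. Each step distribution charges the identity, so the support of the product generates. Entropy and $\Phi$ add over the factors, and the speed is comparable to the sum of the three speeds.

We have $\delta_0=\max(1/2,2\beta-1)\le\delta$. Therefore:
\begin{itemize}
\item The second walk has speed $\asymp^*n^\beta$, and the other two have speed $\preceq^*n^\delta\le n^\beta$.
\item The first walk has entropy $\asymp^*n^\delta$, and the other two have entropy $\preceq^*n^\delta$.
\item The third walk has $\Phi(n)\asymp^*n^\gamma$, and the other two have $\Phi(n)\preceq^*n^{\delta/(1+\delta)}\le n^\gamma$.
\end{itemize}
So the product walk has the required behaviour. The product group is elementary amenable of exponential growth, and it is solvable if $\gamma<\delta$.
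\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pair}]
On every infinite group $\ev|X_n|\succeq\sqrt n$ \cite{LP}, and on every group of exponential growth $\Phi(n)\succeq n^{1/3}$ \cite{HSC}. Clearly $\beta\le1$, and $\gamma\le\beta$ by \eqref{e:classical}. If $\gamma<1/2$, then \eqref{e:classical} and \eqref{e:PZ} give $2\beta\le1/(1-\gamma)$, that is, $\gamma\ge1-1/(2\beta)$. If $\gamma\ge1/2$, this last inequality is automatic.

Conversely, if $(\beta,\gamma)$ satisfies the stated inequalities, then $\delta=\max(1/2,\gamma,2\beta-1)$ satisfies \eqref{e:region}, and Theorem \ref{t:main} applies.
\end{proof}

\section{Open questions.}\label{s:open}

What remains of Question \ref{q:main} is the range of small entropy, which was already singled out in \cite{Ami}.

\begin{question}
Is there a random walk on a group with entropy exponent in $(0,1/2)$?
\end{question}

On the face $\gamma=\delta<1$ of the region \eqref{e:region}, our towers have unbounded height.

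\begin{question}
Can a random walk on a solvable group have $0<\gamma=\delta<1$?
\end{question}

Our estimates lose powers of $\log n$. Part of the loss comes from the maximum over many lamps in \eqref{e:max}, so removing it may need a different construction.

\begin{question}
Is there a random walk with $\ev|X_n|\preceq\sqrt n$ and return exponent larger than $1/3$?
\end{question}

Finally, Amir's question also involves the growth and Hilbert compression exponents, which we have not tried to control. See \cite{Gou} for known relations between them and the exponents of the walk.

\begin{problem}
For each triple satisfying \eqref{e:region}, find the possible growth and Hilbert compression exponents of a group carrying a walk with these exponents.
\end{problem}

\end{document}
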